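# The critical curve of the disordered planar XY model: sharpness, continuity in the law, and the almost-sure phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pei proved that the averaged algebraic-phase threshold of the diluted XY model on $\mathbb Z^2$ is locally Lipschitz in the density. We strengthen this theorem in three ways. First, for arbitrary iid nonnegative bond or site weights, this threshold is attained and equals the thresholds for exponential decay and finite susceptibility. Second, it is weakly continuous at every compactly supported law, and Wasserstein-Lipschitz on classes containing the supercritical Bernoulli laws. Third, for Bernoulli dilution it is also the almost-sure threshold: at every lower temperature, correlations on the infinite cluster obey a power-law lower bound, and the susceptibility at a fixed origin is infinite.

## 1. Introduction

### The model

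Write $|x|$ for the sup norm on $\mathbb Z^2$, and let $\Lambda_r(w)=\{x:|x-w|\le r\}$ and $\Lambda_r=\Lambda_r(0)$. Given nearest-neighbour couplings $J_e\ge0$, the free XY model on a finite set $D$ has density proportional to $\exp\big(\sum_{uv\subset D}J_{uv}\cos(\theta_u-\theta_v)\big)$. Set
$$G_J^D(x,y)=\langle\cos(\theta_x-\theta_y)\rangle .$$
For infinite $D$ we take the increasing limit. We omit $D$ when $D=\mathbb Z^2$.

Let $\mu$ be a probability law on $[0,\infty)$, and let the weights $\xi$ be iid with law $\mu$. In the *bond model*, $J_e=\beta\xi_e$. In the *site model*, $J_{uv}=\beta\xi_u\xi_v$. Put $F_{\mu,\beta}(x)=\mathbb E\,G_J(0,x)$ and define three thresholds:

- $\beta_{\exp}(\mu)$ is the supremum of the $\beta$ for which $F$ decays exponentially.
- $\beta_\chi(\mu)$ is the infimum of the $\beta$ for which $\sum_xF(x)=\infty$.
- $\beta_c(\mu)$ is the infimum of the $\beta$ for which $F(x)\ge c(1+|x|)^{-s}$ for some $c,s>0$ and all $x$.

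*Dilution* is the case $\mu=\mathrm{Bernoulli}(p)$. We then write $\beta_c(p)$ and $J=\beta\omega$, where $\omega_e\in\{0,1\}$ indicates whether the edge $e$ is open. The percolation threshold is $p_c$, and $\mathcal C_\infty$ is the unique infinite cluster.

### Previous results

For the clean model, Fröhlich and Spencer [FS] proved that an algebraic phase exists. Van Engelenburg and Lis [EL] proved that the three thresholds have a common value $\beta_{\rm BKT}$.

Dario and Garban [DG, Theorem 1.3] proved that $\beta_c(p)<\infty$ for all $p>p_c$, with $F(x)\ge c/|x|$ for large $\beta$. Their almost-sure statement [DG, Corollary 1.4] concerns large $\beta$ and spatial averages over both endpoints. Existence of the phase was extended to the diluted Villain model in [DEG].

The strongest results I know on the critical curve are those of Pei [P].

- The main theorem of [P] is that $\beta_c(p)$ is locally Lipschitz on $(p_c,1]$. The same is shown separately for $\beta_\chi(p)$.
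- For bond laws on $[0,M]$, finite thresholds are continuous in total variation at laws with essential supremum exactly $M$. They are locally Lipschitz there if the law has an atom at $M$.
- In an explicit weak-dilution region, $F(x)\ge1/(8|x|)$.

Among the questions left open in [P, Section 7] are the following.

1. Do the three thresholds coincide?
2. Does continuity hold without the condition on the essential supremum, and under weak convergence?
3. In the weak-dilution region of the bond model, is $\sum_xG_{\beta\omega}(0,x)=\infty$ almost surely on $\{0\in\mathcal C_\infty\}$?

### New results

We answer all three questions affirmatively. Each theorem holds for both the bond and the site model.

**Theorem 1 (sharpness).** *For every law $\mu$ on $[0,\infty)$,*
$$\beta_{\exp}(\mu)=\beta_\chi(\mu)=\beta_c(\mu)\in(0,\infty].$$
*For every finite $\beta\ge\beta_c(\mu)$, including the critical point, there is $c>0$ such that*
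$$\sum_{|z|=n}F(z)\ge\frac1{8n+4}\quad(n\ge1),\qquad F(x)\ge c|x|^{-8}\quad(x\ne0).$$

**Theorem 2 (regularity in the law).**

*(a) The map $\mu\mapsto\beta_c(\mu)\in(0,\infty]$ is lower semicontinuous for weak convergence. It is continuous at every compactly supported $\mu$, with no support or moment condition on the approximating laws.*

*(b) For $b\ge1$, let $\mathcal M_b$ be the set of laws $\mu$ with $\beta_c(\mu)\le b$ whose essential supremum $m$ satisfies $1/b\le m\le b$ and $\mu(\{m\})\ge1/b$. Then $\beta_c$ is Lipschitz on $\mathcal M_b$ for the Wasserstein distance $W_1$.*

The $W_1$ distance between Bernoulli laws is $|p-q|$. By [DG], for $a>p_c$ the Bernoulli laws with $p\in[a,1]$ lie in a single $\mathcal M_b$. So (b) contains the local Lipschitz property in Pei's main theorem.

**Theorem 3 (the almost-sure phase).** *Consider dilution with $p\in(p_c,1]$.*

*(a) If $\beta<\beta_c(p)$, then almost surely $G_{\beta\omega}(0,x)$ decays exponentially.*

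*(b) If $\beta>\beta_c(p)$, there is $s=s(p,\beta)<\infty$ such that, almost surely on $\{0\in\mathcal C_\infty\}$, for some $c_\omega>0$,*
$$G_{\beta\omega}(0,x)\ge c_\omega|x|^{-s}\qquad\text{for all }x\in\mathcal C_\infty\setminus\{0\}.$$

*(c) If $\beta>\beta_c(p)$, then almost surely on $\{0\in\mathcal C_\infty\}$,*
$$\liminf_{n\to\infty}\frac{\log\sum_{|z|=n}G_{\beta\omega}(0,z)}{\log n}\ \ge\ \frac1{16}\Big(\frac1{\beta_c(p)}-\frac1\beta\Big)>0 .$$
*In particular, $\sum_{|x|\le n}G_{\beta\omega}(0,x)$ grows faster than linearly in $n$.*

To my knowledge, (b) and (c) are new even at low temperature. I do not prove almost-sure lower bounds at $\beta=\beta_c(p)$, continuity at unbounded laws, or a better Lipschitz constant than that of [P]. The exponent $8$ is not optimized.

### Methods and credit

Theorem 1 follows the Simon–Lieb strategy [Si, Li, EL]. Finite-size criteria for disordered Ising models go back to [CCFS, vD], and cutting around a box to obtain independent factors is familiar from localization theory [ASFH]. Theorem 2 combines our criterion with Pei's one-variable inequality [P, Lemma 2.1].

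Theorem 3 needs two further tools.

- Proposition 8 shows that an increasing event of polynomially small probability can typically be produced, at a slightly higher density, by opening whole closed clusters of logarithmic total size. For ordinary Hamming distance such sprinkling bounds are classical [ACCFR, GP]. Our induction is modelled on Talagrand's [Ta].
- Lemma 5 is a ratio form of the McBryan–Spencer bound [MS]. Its proof uses Ginibre's duplicate variables [Gi] and a local Ward identity in the spirit of [AS].

Below, $c$ and $C$ are positive constants that may change from line to line.

## 2. Correlation inequalities

We prove the inequalities on finite graphs. Those not involving derivatives pass to infinite volume by taking limits.

**Ginibre's inequality** [Gi]. For integer vectors $a,b$,
$$\langle\cos(a\cdot\theta)\rangle\ge0,\qquad \mathrm{Cov}(\cos(a\cdot\theta),\cos(b\cdot\theta))\ge0 .$$
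Hence $G_J^D(x,y)\in[0,1]$ is nondecreasing in $J$ and $D$. It vanishes unless $x$ and $y$ are joined in $D$ by a path of positive couplings.

**The triangle inequality** (see [EL]):
$$G(x,y)\ge G(x,z)\,G(z,y).\tag{1}$$
To see this, rotate so that $\theta_z=0$. Ginibre's inequality gives $\langle\cos\theta_x\cos\theta_y\rangle\ge G(x,z)G(z,y)$. Given all the cosines, the signs of the sines form a ferromagnetic Ising model, so $\langle\sin\theta_x\sin\theta_y\rangle\ge0$. Adding the two bounds gives (1).

**The Lieb–Rivasseau inequality** [Li, Ri]. Let a finite graph have vertex set $V_1\cup V_2$ and edge set $E_1\sqcup E_2$, where the edges of $E_i$ have both ends in $V_i$. Let $G_1$ be the two-point function of $(V_1,E_1)$. For $x\in V_1$ and $y\in V_2$,
$$G(x,y)\le\sum_{z\in V_1\cap V_2}G_1(x,z)\,G(z,y).\tag{2}$$
This is often stated for an induced subgraph $(V_1,E_1)$ with $y\notin V_1$. To reduce to that case, attach a twin to each $z\in V_1\cap V_2$ and move the edges of $E_2$, and $y$ if necessary, to the twins. Then let the couplings between twins tend to infinity.

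**Lemma 4 (local modification).** *Let $U\subset S\subset D$ with $S$ finite, and suppose every neighbour of a vertex of $S\setminus U$ lies in $S$. Let $J$ and $J'$ agree except on edges with both ends in $S$, and let $y\notin S\setminus U$. Then, with all correlations taken in $D$,*
$$G_{J'}(x,y)\le\sum_{v\in U}G_J(v,y)\qquad\text{if }x\in S,\tag{3}$$
$$G_{J'}(x,y)\le G_J(x,y)+\sum_{u,v\in U}G_J(x,u)\,G_J(v,y)\qquad\text{if }x\notin S\setminus U.\tag{4}$$

*Proof.* Use the couplings $J'$. Let $E_2$ be the set of edges inside $S$, let $E_1$ be the remaining edges, and let $V_1=D\setminus(S\setminus U)$. Then $G_1\le G_J$.

Applying (2) with $V_2=S$, starting from $y$, gives (3). Applying (2) with $V_2=S\cup\{y\}$, starting from $x$, gives
$$G_{J'}(x,y)\le G_J(x,y)+\sum_{u\in U}G_J(x,u)\,G_{J'}(u,y).$$
Bounding the last factor by (3) gives (4). ∎

**Lemma 5 (gain across a cut).** *On a finite graph, let $x\in S$ and $y\notin S$, and let $\Pi$ be the set of edges leaving $S$. Put $f=G_J(x,y)$ and $J(\Pi)=\sum_{e\in\Pi}J_e$. Then*
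$$\sum_{e\in\Pi}J_e\frac{\partial f}{\partial J_e}\ \ge\ \frac{f}{1+2J(\Pi)}.$$

*Proof.* Orient the edges, with those of $\Pi$ pointing out of $S$. For $e=(u,v)$, put $c_e(\theta)=\cos(\theta_u-\theta_v)$ and $s_e(\theta)=\sin(\theta_u-\theta_v)$. Define $c_0,s_0$ in the same way for the pair $(x,y)$. With $Z$ the partition function and $da,db$ normalized Haar measures, set
$$[g,h]=Z^{-2}\iint g(a)h(b)\exp\Big(2\sum_eJ_ec_e(a)c_e(b)\Big)\,da\,db .$$
Expanding the exponential shows that this bilinear form is positive semidefinite.

The map $(a,b)\mapsto(\theta,\theta')=(a+b,a-b)$ preserves Haar measure, and
$$c_e(\theta)+c_e(\theta')=2c_e(a)c_e(b),\qquad c_e(\theta)-c_e(\theta')=-2s_e(a)s_e(b).$$
Under the weight above, $\theta$ and $\theta'$ are therefore independent XY configurations. Since $\partial_ef=\mathrm{Cov}(c_0,c_e)$, we get
$$[c_0,c_0]=f,\qquad 2[s_0s_e,s_0s_e]=\partial_ef,\qquad 2[c_0c_e,c_0c_e]=\partial_ef+2f\langle c_e\rangle .$$

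The integral $[s_0,c_0]$ is unchanged by the substitution $a\mapsto a+t\mathbf 1_S$. Differentiating at $t=0$ gives
$$f=\sum_{e\in\Pi}2J_e\,[s_0s_e,c_0c_e].$$
Put $X=\sum_{e\in\Pi}J_e\partial_ef\ge0$. The Cauchy–Schwarz inequality yields $f^2\le X\,(X+2fJ(\Pi))$. If $X\ge f$, the claim is immediate. Otherwise $f^2\le Xf(1+2J(\Pi))$, which is the claim. ∎

Let $\Pi_r(w)$ be the set of the $8r+4$ edges leaving $\Lambda_r(w)$. Integrating Lemma 5 has two consequences.

First, suppose $r\ge1$, $u\in\Lambda_r(w)$ and $x\notin\Lambda_r(w)$. Let $J^+\le\beta$ be obtained from $J$ by multiplying the couplings on $\Pi_r(w)$ by $e^t$, where $t\ge0$. Then
$$G_{J^+}(x,u)\ge\exp\Big(\frac{t}{(1+24\beta)r}\Big)\,G_J(x,u).\tag{5}$$

Second, the cuts $\Pi_r(0)$ with $r<n$ are disjoint, and
$$\sum_{r<n}\frac1{1+b(16r+8)}=\frac{\log n}{16b}+O(1)$$
locally uniformly in $b>0$. Integrating against $db/b$ gives, for $0<\beta'<\beta$, every $\omega$ and $|z|=n$,
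$$G_{\beta\omega}(0,z)\ge c\,n^{(1/\beta'-1/\beta)/16}\,G_{\beta'\omega}(0,z).\tag{6}$$

## 3. Sharpness

For $n\ge1$, put $\varphi_n=\sum_{|z|=n}G_J^{\Lambda_n}(0,z)$.

**Lemma 6.** *If $(8n+4)\,\mathbb E\varphi_n<1$ for some $n$, then $F$ decays exponentially. Otherwise*
$$\mathbb E\,G_J^{\Lambda_{2r}(x)}(x,y)\ge c\,r^{-8}\qquad\text{whenever }r\ge1,\ |x-y|\le r,\tag{7}$$
$$\mathbb P(\varphi_n\ge1/2)\ge n^{-9}\qquad\text{for all large }n.\tag{8}$$

*Proof.* Let $|y|>n$. Apply (4) to compare the true couplings with those in which $\Pi_n(0)$ is deleted. Take $S=U$ to be the set of endpoints of these edges. This gives
$$G_J(0,y)\le\varphi_n\sum_vG_J^{\mathbb Z^2\setminus\Lambda_n}(v,y),$$
where $v$ runs over the $8n+4$ outer endpoints. In both models the two factors depend on disjoint sets of weights. Hence
$$F(y)\le(8n+4)\,\mathbb E\varphi_n\,\max_{|v|=n+1}F(y-v).$$
Iterating proves the first assertion.

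Now suppose that $(8n+4)\mathbb E\varphi_n\ge1$ for all $n$. There are $8a$ vertices of norm $a$. So by lattice symmetry, for each $a\ge1$ there is $z_a=(a,k)$ with $|k|\le a$ and
$$\mathbb E\,G_J^{\Lambda_a}(0,z_a)\ge\frac1{96a^2}.\tag{9}$$
By reflection, the same bound holds between $(2a,0)$ and $z_a$ in the box $\Lambda_a((2a,0))$. Two such steps therefore produce any even displacement along a coordinate axis. The averaged correlation of a single edge is also positive, because $\mathbb E\varphi_1>0$.

If $|x-y|\le r$, we can thus go from $x$ to $y$ in at most four steps of type (9) with $a\le r/2$, and at most two single-edge steps. All the boxes used lie in $\Lambda_{2r}(x)$. Each correlation is increasing in the independent weights, so (1) and the Harris inequality give (7).

For (8), suppose that the translate of $\varphi_n$ to $w$ is below $1/2$ for every $w\in\Lambda_{n^2}$. Applying (2) $n$ times, with boxes of radius $n$, gives $G_J(0,z)\le2^{-n}$ whenever $|z|=n^2$. So (9) with $a=n^2$ implies
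$$\frac1{96n^4}\le2^{-n}+(2n^2+1)^2\,\mathbb P(\varphi_n\ge1/2),$$
and (8) follows. ∎

**Proof of Theorem 1.** Each $\mathbb E\varphi_n$ is continuous and nondecreasing in $\beta$, and it vanishes at $\beta=0$. So the set of $\beta$ for which $(8n+4)\mathbb E\varphi_n<1$ for some $n$ is an interval $[0,\beta_*)$, with $\beta_*\in(0,\infty]$. On this interval $F$ decays exponentially.

For $\beta\ge\beta_*$, we have $\sum_{|z|=n}F(z)\ge\mathbb E\varphi_n\ge1/(8n+4)$. This is not summable in $n$. Moreover, (7) gives $F(x)\ge c|x|^{-8}$. All three thresholds therefore equal $\beta_*$. ∎

Theorem 3(a) follows from Theorem 1, Markov's inequality and the Borel–Cantelli lemma.

## 4. Regularity in the law

Write $\bar\mu(t)=\mu((t,\infty))$, so that $W_1(\mu,\nu)=\int_0^\infty|\bar\mu-\bar\nu|\,dt$.

**Lemma 7.** *Let $\mu$ have essential supremum $m\in(0,\infty)$, and suppose $\beta=\beta_c(\mu)<\infty$. Put $\kappa=\beta(1+8m)$ and $\Theta=e^{4\kappa m}$. For any law $\nu$, let $\delta=\int_0^m|\bar\mu-\bar\nu|\,dt$. If $1\le\sigma\le2$ and*
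$$2(1+\Theta^2)\,\delta\le\int(\sigma t-m)_+\,d\mu(t),\tag{10}$$
*then $\beta_c(\nu)\le\sigma^2\beta_c(\mu)$.*

*Proof.* Consider a finite-volume correlation $f(t)=\langle O\rangle$ at inverse temperature $\beta$ as a function of one weight $t$, with all weights in $[0,2m]$. This weight enters the exponent as $tQ$. Here $Q$ is a nonnegative combination of edge cosines whose coefficients sum to at most $\kappa$.

We argue as in [P, Lemma 2.1]. The function $Q^2$ is a nonnegative combination of cosines, so Ginibre's inequality gives
$$f'=\mathrm{Cov}(O,Q)\ge0,\qquad f''=\mathrm{Cov}(O,Q^2)-2\langle Q\rangle f'\ge-2\kappa f'.$$
Thus $f'\le\Theta f'(m)$ on $[0,m]$, and $f'\ge\Theta^{-1}f'(m)$ on $[m,2m]$.

Let $\nu'$ be the law of $\sigma\min(\xi,m)$ with $\xi\sim\nu$, and put $g=\overline{\nu'}-\bar\mu$. For $t<\sigma m$,
$$g(t)=\bar\nu(t/\sigma)-\bar\mu(t)\ge\bar\nu(t/\sigma)-\bar\mu(t/\sigma).$$
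Hence the negative part of $g$ satisfies $\int_0^mg_-\,dt\le2\delta$. On $[m,2m]$ we have $g\ge0$, and by (10),
$$\int_m^{2m}g\,dt\ge\int_m^{\sigma m}\bar\mu(t/\sigma)\,dt-2\delta=\int(\sigma t-m)_+\,d\mu-2\delta\ge2\Theta^2\delta .$$
Therefore
$$\int f\,d\nu'-\int f\,d\mu=\int_0^{2m}f'g\,dt\ge f'(m)\,(2\Theta\delta-2\Theta\delta)=0 .$$

Replace the weights one at a time and take the volume to infinity. This gives $F_{\nu',\beta}\ge F_{\mu,\beta}$. Monotonicity gives $F_{\nu,\sigma^2\beta}\ge F_{\nu',\beta}$ in both models. By Theorem 1, $F_{\mu,\beta}$ has a power-law lower bound, so $\beta_c(\nu)\le\sigma^2\beta$. ∎

**Proof of Theorem 2.** (a) Let $\nu_k\to\mu$ weakly. If $\beta<\beta_c(\mu)$, then $(8n+4)\mathbb E\varphi_n<1$ under $\mu$ for some $n$. The variable $\varphi_n$ is a bounded continuous function of finitely many weights, so the same inequality holds under $\nu_k$ for large $k$. Hence $\liminf\beta_c(\nu_k)\ge\beta_c(\mu)$.

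For the reverse inequality, let $\mu$ be compactly supported. We may assume $\beta_c(\mu)<\infty$, which forces $m>0$. For fixed $\sigma\in(1,2]$, the right side of (10) is positive, while $\delta\to0$ by dominated convergence. So $\limsup\beta_c(\nu_k)\le\sigma^2\beta_c(\mu)$. Now let $\sigma\downarrow1$.

(b) On $\mathcal M_b$, the constant $\Theta$ is bounded by some $\Theta_b$, and the right side of (10) is at least $(\sigma-1)/b^2$. For $\mu,\nu\in\mathcal M_b$, set
$$\sigma=1+2b^2(1+\Theta_b^2)\,W_1(\mu,\nu).$$
If $\sigma\le2$, Lemma 7 gives $\beta_c(\nu)-\beta_c(\mu)\le3b(\sigma-1)$. If $\sigma>2$, the same bound holds because $\beta_c(\nu)\le b$. Exchanging $\mu$ and $\nu$ finishes the proof. ∎

## 5. Producing a rare event by opening holes

From now on we consider dilution. A *cell* is an edge in the bond model and a vertex in the site model. It is open if its weight is $1$ and closed otherwise. Two cells are *adjacent* if they are sides, respectively corners, of a common unit square. Each cell has at most eight neighbours.

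A *hole* is a connected component of closed cells. Holes are the clusters of the dual, respectively matching, percolation. That percolation is subcritical when the density $q$ of open cells exceeds $p_c$. Hence, for some $c_0=c_0(q)>0$,
$$\mathbb P_q(\text{a given cell lies in a hole of size}\ge k)\le Ce^{-c_0k}.\tag{11}$$
See [Ke, Chapters 3 and 5] or [Gr, Theorem 6.75].

Let $A$ be a nonempty increasing event depending on finitely many cells. Define $H_A$ as the least total size of a family of holes whose opening puts the configuration in $A$.

**Proposition 8.** *For $p_c<q<p\le1$, there is $\lambda>0$ such that, for every such $A$,*
$$\mathbb E_p\,e^{\lambda H_A}\le\frac1{\mathbb P_q(A)}.$$

*Proof.* Opening cells can only split or shrink holes, so $H_A$ is decreasing. We may therefore lower $p$ and assume that $p<1$ and $(p/q)^8\le e^{c_0/2}$.

We prove the inequality for percolation on an arbitrary set $W$ of cells, with holes defined within $W$. The bound (11) holds uniformly in $W$, and all constants below depend only on $p$ and $q$. We induct on the number of cells on which $A$ depends. If there are none, then $H_A=0$.

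**Step 1: exploring one hole.** Put $h=\mathbf 1_A/\mathbb P_q(A)$ and
$$I=\max_j\big(\mathbb E_q[h\mid j\text{ open}]-\mathbb E_q[h\mid j\text{ closed}]\big)>0 .$$
Let $i$ attain the maximum. Reveal $i$. Then reveal, one at a time, the unrevealed neighbours of revealed closed cells, until none remain. Let $(\mathcal F_t)$ be the resulting filtration and $\mathcal F$ its terminal $\sigma$-field. The revealed closed cells form the hole $K$ of $i$, with $K=\varnothing$ if $i$ is open. Put $Y=\mathbb E_q[h\mid\mathcal F]$, viewed as a function of the outcome of the exploration.

The unrevealed cells are still independent, and their holes are holes of $W$. We may either leave $K$ closed or open it. In the first case, the event induced by $A$ on the unrevealed cells has $\mathbb P_q$-probability $\mathbb P_q(A)Y$. In the second case all revealed cells are open, so the induced event has probability at least
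$$\mathbb P_q(A\mid i\text{ open})=\mathbb P_q(A)\,(1+(1-q)I).$$
Both induced events depend on fewer cells than $A$. By induction it suffices to prove
$$\mathbb E_p\min\Big\{\frac1Y,\ \frac{e^{\lambda|K|}}{1+(1-q)I}\Big\}\le1,\tag{12}$$
with the convention $1/0=\infty$.

**Step 2: estimates on $Y$.** Since $h$ is increasing, $\mathbb E_q[h\mid\mathcal F_t]$ is a bounded submartingale under $\mathbb P_p$. Its first increment has mean $(p-q)I$. Thus
$$\mathbb E_pY\ge1+(p-q)I.\tag{13}$$

Let $W_k$ be the set of cells within adjacency distance $k$ of $i$, so that $|W_k|\le C(k+1)^2$. Let $h_k$ be the $\mathbb P_q$-conditional expectation of $h$ given the cells of $W_k$. It is increasing. Revealing these cells one at a time gives martingale increments of $L^1$ norm at most $I$, so
$$\mathbb E_q|h_k-1|\le|W_k|\,I.\tag{14}$$
On $\{|K|=k\}$ the exploration stays in $W_k$, so $Y=\mathbb E_q[h_k\mid\mathcal F]$ on this event.

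For $k\ge1$, an outcome with $|K|=k$ reveals at most $8k$ open cells. Its $\mathbb P_p$-probability is therefore at most $(p/q)^{8k}$ times its $\mathbb P_q$-probability. The function $(h_k-1)_+$ is increasing and the event $\{|K|\ge k\}$ is decreasing. Jensen's and Harris's inequalities, with (11) and (14), give
$$\mathbb E_p[(Y-1)_+;|K|=k]\le(p/q)^{8k}\,\mathbb E_q[(h_k-1)_+;|K|\ge k]\le C|W_k|\,e^{-c_0k/2}\,I.\tag{15}$$

For the lower deviations, define $\gamma>1$ by $1-p=\bar q^{\,\gamma}$, where $\bar q=1-q$. For $0\le a\le b$, convexity gives
$$(qa+\bar qb)^\gamma-(\bar qb)^\gamma\ge(qa+\bar qa)^\gamma-(\bar qa)^\gamma .$$
Equivalently,
$$pa^\gamma+(1-p)b^\gamma\le(qa+\bar qb)^\gamma .$$
Since $(1-h_k)_+$ is decreasing, this says that $\big(\mathbb E_q[(1-h_k)_+\mid\mathcal F_t]\big)^\gamma$ is a supermartingale under $\mathbb P_p$. By (14), the variable $\mathbb E_q[(1-h_k)_+\mid\mathcal F]$ has $L^\gamma(\mathbb P_p)$ norm at most $|W_k|I$. It dominates $(1-Y)_+$ on $\{|K|=k\}$. Hölder's inequality now gives
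$$\mathbb E_p[(1-Y)_+;|K|=k]\le C|W_k|\,e^{-c_0(1-1/\gamma)k}\,I.\tag{16}$$

**Step 3: proof of (12).** Require $\lambda\le c_0(1-1/\gamma)/2$. By (15) and (16), there is $k_0$ such that, for all such $\lambda$,
$$\mathbb E_p\big[(Y-1)_++e^{\lambda|K|}(1-Y)_+;\ |K|>k_0\big]\le\tfrac12(p-q)I.\tag{17}$$

The outcomes with $|K|\le k_0$ have $\mathbb P_q$-probability bounded below. So (14) gives $|Y-1|\le C(k_0)I$ on each of them. Hence there is $I_0>0$ such that, if $I\le I_0$, then
$$\frac1Y=2-Y+\frac{(Y-1)^2}{Y}\le2-Y+\tfrac12(p-q)I\qquad\text{on }\{|K|\le k_0\}.$$

On $\{|K|>k_0\}$ we use instead
$$\min\{1/Y,e^{\lambda|K|}\}\le1+e^{\lambda|K|}(1-Y)_+\le2-Y+(Y-1)_++e^{\lambda|K|}(1-Y)_+ .$$
The first inequality follows by considering the cases $Y\ge e^{-\lambda|K|}$ and $Y<e^{-\lambda|K|}$.

If $I\le I_0$, these bounds and (17) show that the left side of (12) is at most $2-\mathbb E_pY+(p-q)I$. By (13), this is at most $1$.

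Finally, use (11) to decrease $\lambda$ until $\mathbb E_pe^{\lambda|K|}\le1+(1-q)I_0$. Then (12) also holds when $I>I_0$, by the second term of the minimum. ∎

## 6. The almost-sure power law

The *squares of a hole* $K$ are the unit squares having a cell of $K$ as a side, respectively a corner. Let $V(K)$ be the set of their corners. It has at most $9|K|$ elements and diameter at most $|K|+1$. Opening $K$ changes only edges with both ends in $V(K)$, and it leaves the other holes unchanged.

**Lemma 9.** *For $\beta>0$ there is $B=B(\beta)$ with the following property. Let $K$ be a finite hole with $V(K)\subset D$. Let $J\ge\beta$ on open edges and $J=0$ on all other edges. If $x$ and $y$ are joined by an open path in $D$, then*
$$\sum_{u,v\in V(K)}G_J^D(x,u)\,G_J^D(v,y)\le(e^{B|K|}-1)\,G_J^D(x,y).$$

*Proof.* A term vanishes unless $u$ and $v$ lie in the open cluster of $x$ and $y$. We claim that such $u,v$ are joined by an open path within $V(K)$.

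Let $\Omega\subset\mathbb R^2$ be the union of the interiors of the squares of $K$ and the relative interiors of their non-open sides. Each such side belongs to two squares of $K$. So $\Omega$ is a bounded connected open set, and it is disjoint from every open lattice path. Its boundary consists of $V(K)$ and some open edges with both ends in $V(K)$.

The points $u$ and $v$ lie in the same component of $\mathbb R^2\setminus\Omega$. Each component of the complement of a bounded plane domain meets the boundary of the domain in a connected set [Ne, Chapter V]. This proves the claim.

Let $\varrho>0$ be the correlation of a single edge with coupling $\beta$. The claim and (1) give $G_J^D(u,v)\ge\varrho^{9|K|}$. By (1) again, each term of the sum is at most $\varrho^{-9|K|}G_J^D(x,y)$. There are at most $81|K|^2$ terms. ∎

**Proposition 10.** *Let $p>p_c$ and $\beta>\beta_c(p)$. There is $s<\infty$ such that, for all large $r$, all $|x-y|\le r$ and every $D\supset\Lambda_{3r}(x)$,*
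$$\mathbb P_p\big(x\leftrightarrow y\text{ in }D,\ \ G^D_{\beta\omega}(x,y)<r^{-s}\big)\le r^{-10}.$$

*Proof.* By Theorem 2, there is $q\in(p_c,p)$ with $\beta_c(q)\le\beta$. Consider the increasing event
$$A=\{G_{\beta\omega}^{\Lambda_{2r}(x)}(x,y)\ge r^{-9}\}.$$
By (7) and $G\le1$, we have $\mathbb P_q(A)\ge r^{-9}$ for large $r$. By Proposition 8, $H_A\le19\lambda^{-1}\log r$ outside an event of $\mathbb P_p$-probability at most $r^{-10}$.

Suppose this bound holds and $x\leftrightarrow y$ in $D$. Each hole $K$ of an optimal family meets $\Lambda_{2r}(x)$, so $V(K)\subset D$. Open these holes, and then close them again one at a time. By (4) with $S=U=V(K)$ and Lemma 9, closing $K$ divides the correlation by at most $e^{B|K|}$. Hence
$$G^D_{\beta\omega}(x,y)\ge r^{-9}e^{-BH_A}\ge r^{-9-19B/\lambda}.\qquad∎$$

**Proof of Theorem 3(b).** Apply Proposition 10 to the pair $0,x$, with $r=|x|$ and $D=\mathbb Z^2$. The failure probabilities are summable over $x$. So almost surely, only finitely many $x$ in the cluster of $0$ have $G_{\beta\omega}(0,x)<|x|^{-s}$. Each of these has positive correlation with $0$. ∎

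For part (c) we need well-correlated circuits around every point.

**Lemma 11.** *Let $p>p_c$ and $\beta>\beta_c(p)$. There is $s_1$ such that, for every $w$ and all large $r$, the following holds with probability at least $1-e^{-c(\log r)^2}$. There is an open circuit $\Gamma\subset\mathcal C_\infty\cap\Lambda_{r^2}(w)$ with $\Lambda_{2r}(w)$ in its interior, such that*
$$G_{\beta\omega}(u,v)\ge r^{-s_1}\qquad\text{for all }u,v\in\Gamma.$$

We call such a circuit a *shield for $(w,r)$*.

*Proof.* Take $w=0$. Put $A_\ell=\{5\ell\le|x|\le6\ell\}$ and $D_\ell=\{2\ell\le|x|\le9\ell\}$. Call $\ell$ *good* if both of the following hold:

- $A_\ell$ contains an open circuit surrounding $0$.
- All $u,v\in A_\ell$ with $|u-v|\le\ell$ and $u\leftrightarrow v$ in $D_\ell$ satisfy $G^{D_\ell}_{\beta\omega}(u,v)\ge\ell^{-s}$.

If the first condition fails, a hole crosses $A_\ell$. So by (11) and Proposition 10, a large $\ell$ is good with probability at least $1-1/\ell$.

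Consider the scales $\ell=5^jr$ with $j\ge0$ and $6\ell\le r^2$. There are at least $c\log r$ of them, and their sets $D_\ell$ are disjoint. By independence, one of them is good with probability at least $1-e^{-c(\log r)^2}$. Let $\Gamma$ be a circuit at that scale.

The set $A_\ell$ is covered by $144$ squares of side $\ell$. Join two points of $\Gamma$ by a shortest chain of points of $\Gamma$ with steps of length at most $\ell$. This chain has at most two points in each square. By (1), $G_{\beta\omega}\ge\ell^{-288s}\ge r^{-576s}$ on $\Gamma\times\Gamma$.

Finally, if $\Gamma\not\subset\mathcal C_\infty$, then a hole surrounds $\Lambda_r$. By (11), this has probability at most $Ce^{-cr}$. ∎

## 7. Proof of Theorem 3(c)

The plan is to open holes of total size $O(\log n)$ so that $\varphi_n\ge1/2$. Closing them as in Section 6 would cost a power of $n$. We instead close dense groups of holes inside shields, and compensate for the remaining holes by a small increase of $\beta$. The total cost is then $n^{o(1)}$.

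Fix $\beta_c(p)<\beta_1<\beta_2<\beta$ and put $\varepsilon=\log(\beta_2/\beta_1)$. Choose $q\in(p_c,p)$ with $\beta_c(q)\le\beta_1$, and take $\lambda$ from Proposition 8. Set
$$N=\frac{11\log n}{\lambda},\qquad r_0=\big\lceil e^{(\log n)^{2/3}}\big\rceil,\qquad R=\big\lceil e^{(\log n)^{5/6}}\big\rceil,\qquad\tau=\sqrt{\log\log n}.$$
All radii below are integers. Almost surely, the following two statements hold for all large $n$.

1. There is a family of holes meeting $\Lambda_n$, of total size at most $N$, whose opening gives a configuration $\omega^*$ with
$$\sum_{|z|=n}G_{\beta_1\omega^*}(0,z)\ge\tfrac12.\tag{18}$$
2. In $\omega$, at inverse temperature $\beta_1$, there is a shield for every $(w,r)$ with $w\in\Lambda_{2n}$ and $r_0\le r\le R^7$.

Indeed, the first fails with probability at most $n^{-2}$, by (8) at density $q$ and Proposition 8. The second fails with probability at most $Cn^3e^{-c(\log n)^{4/3}}$, by Lemma 11. Both bounds are summable in $n$.

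Fix such an $\omega$ for which $0\in\mathcal C_\infty$ and Theorem 3(b) holds at $\beta_2$. Give each hole $K$ of the family an *anchor* $w_K\in V(K)\cap\Lambda_n$. Fix $z$ with $|z|=n$. All estimates below are uniform in $z$.

### Step 1: closing dense groups

We use the following move. Let $\Gamma$ be a shield for $(w,r)$. Let $J,J'\ge\beta_1\omega$ differ only inside $\Lambda_{2r}(w)$, and let $|x-y|>2r^2$. Then, for a constant $s_2$,
$$G_{J'}(x,y)\le r^{s_2}\,G_J(x',y').\tag{19}$$
Here an endpoint in the interior of $\Gamma$ is replaced by a suitable point of $\Gamma$, and any other endpoint is unchanged.

To prove (19), apply Lemma 4 with $U=\Gamma$ and $S$ the union of $\Gamma$ and its interior. At most one endpoint lies in $S$. If one is in the interior, (3) gives (19) with the factor $|\Gamma|\le9r^4$. Otherwise (4) and (1) give it with the factor $1+|\Gamma|^2r^{s_1}$.

First apply (19) with $J=J'=\beta_1\omega^*$ at $(0,r_0)$ and at $(z,r_0)$. This moves both endpoints into $\mathcal C_\infty$, the infinite cluster of $\omega$. They stay there in later moves.

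Next, suppose there are $w\in\Lambda_{2n}$ and $r\in[r_0,R^3]$ such that the still-opened holes anchored in $\Lambda_r(w)$ have total size greater than $\tau\log r$. Close all these holes. Their sets $V(K)$ lie in $\Lambda_{2r}(w)$, so (19) applies. Repeat for as long as possible.

There are at most $N$ such moves, and their radii satisfy $\sum\log r\le N/\tau$. The total factor is therefore at most $r_0^{2s_2}e^{s_2N/\tau}=n^{o(1)}$. Each endpoint moves by at most $2(N+1)R^6\le R^7$ in total, so the separation required in (19) always holds.

We end with a configuration $\omega'\ge\omega$ and points $x,y\in\mathcal C_\infty$ such that
$$G_{\beta_1\omega^*}(0,z)\le n^{o(1)}\,G_{\beta_1\omega'}(x,y),\qquad|x|\le R^7,\qquad|y-z|\le R^7.\tag{20}$$
The family $\mathcal K$ of holes still opened in $\omega'$ satisfies
$$\sum_{K\in\mathcal K:\ |w_K-w|\le r}|K|\le\tau\log r\qquad(w\in\Lambda_{2n},\ r_0\le r\le R^3).\tag{21}$$

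### Step 2: allocating the increase of the couplings

Call $r\in[r_0,R]$ *admissible for* $K\in\mathcal K$ if every endpoint of every edge of $\Pi_r(w_K)$ is at distance at least $\sqrt r$ from all anchors of $\mathcal K$.

A non-admissible $r$ lies within $\sqrt r+1$ of one of at most $N$ numbers $|w_{K'}-w_K|$. So an interval $[2^j,2^{j+1})\subset[r_0,R]$ contains at most $CN2^{j/2}\le2^{j-1}$ non-admissible radii. Consequently
$$\sum_{r\text{ admissible for }K}\frac1{r\log r}\ge c\log\frac{\log R}{\log r_0}\ge c\,\tau^2.\tag{22}$$

For admissible pairs, put
$$t(K,r)=\frac{\varepsilon|K|}{3\tau\log r}.$$
We claim that for every edge $e$,
$$\sum_{(K,r)\text{ admissible}:\ e\in\Pi_r(w_K)}t(K,r)\le\varepsilon.\tag{23}$$

Each $K$ occurs at most once in this sum. Let $(K_*,r_*)$ be a pair in the sum with the smallest radius, and let $u$ be the endpoint of $e$ with $|u-w_{K_*}|=r_*$. For any pair $(K,r)$ in the sum, admissibility gives $r_*\ge\sqrt r$. Hence $|u-w_K|\le r+1\le r_*^3$.

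By (21) at $(u,r_*^3)$, the holes in the sum have total size at most $3\tau\log r_*$. Since every radius in the sum is at least $r_*$, (23) follows.

### Step 3: closing the remaining holes

Start from the couplings $\beta_1\omega'$ and treat the holes $K\in\mathcal K$ one at a time. Let $J'$ be the current couplings, and let $J$ be the couplings after closing $K$. Obtain $J^+$ from $J$ by multiplying the couplings on $\Pi_r(w_K)$ by $e^{t(K,r)}$, for every $r$ admissible for $K$. Then continue from $J^+$. By (23), all nonzero couplings stay in $[\beta_1,\beta_2]$.

At least one of $x,y$ lies outside $\Lambda_R(w_K)$. By symmetry, say it is $x$. Since $V(K)\subset\Lambda_{r_0}(w_K)$, the bounds (5) and (22) give
$$G_J(x,u)\le e^{-c\tau|K|}\,G_{J^+}(x,u)\qquad(u\in V(K)).$$
Now use (4) with $S=U=V(K)$, followed by Lemma 9 for $J^+$. The lemma applies because $x,y\in\mathcal C_\infty$. We obtain
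$$\begin{aligned}
G_{J'}(x,y)&\le G_{J^+}(x,y)+e^{-c\tau|K|}\sum_{u,v\in V(K)}G_{J^+}(x,u)\,G_{J^+}(v,y)\\
&\le\big(1+e^{(B-c\tau)|K|}\big)\,G_{J^+}(x,y).
\end{aligned}$$

There are at most $N=O(\log n)$ holes, and $\tau\to\infty$. So the product of these factors is $n^{o(1)}$. The final couplings are at most $\beta_2\omega$. Hence
$$G_{\beta_1\omega'}(x,y)\le n^{o(1)}\,G_{\beta_2\omega}(x,y).\tag{24}$$

### Step 4: returning the endpoints

In this step, write $G=G_{\beta_2\omega}$. By Theorem 3(b), $G(0,x)\ge n^{-o(1)}$. So (1) gives $G(x,y)\le n^{o(1)}G(0,y)$.

Let $\Gamma$ be a shield for $(z,R^7)$. It surrounds $y$ and $z$, and it lies in $\Lambda_{R^{14}}(z)$. It therefore meets the square $\{v:|v|=n\}$ at some vertex $z'$. By (3) and (1),
$$G(0,y)\le\sum_{v\in\Gamma}G(0,v)\le|\Gamma|\,R^{7s_1}\,G(0,z')=n^{o(1)}\,G(0,z').$$

Together with (20) and (24), this gives
$$G_{\beta_1\omega^*}(0,z)\le n^{o(1)}\,G_{\beta_2\omega}(0,z'),\qquad|z'|=n,\qquad|z'-z|\le R^{14}.$$
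Each $z'$ arises from at most $n^{o(1)}$ vertices $z$. Summing over $z$ and using (18), we get
$$\sum_{|z|=n}G_{\beta_2\omega}(0,z)\ge n^{-o(1)}.$$
By (6), it follows that
$$\sum_{|z|=n}G_{\beta\omega}(0,z)\ge n^{(1/\beta_2-1/\beta)/16-o(1)}.$$
Letting $\beta_2\downarrow\beta_c(p)$ along a sequence proves Theorem 3(c). ∎

**Remark (the boundary of Pei's region).** Question 3 is posed in the closed region
$$p(1-e^{-2\beta})\ge1-e^{-2\beta_{\rm BKT}}.$$
The case $p=1$ is covered by [EL]. For $p<1$, the whole region lies in $\{\beta>\beta_c(p)\}$, so Theorem 3 covers its boundary too.

To see this, suppose all couplings are at most $\beta$. The conditional density of a spin is then at least $e^{-8\beta}$. So each edge has $\langle c_e\rangle\le\kappa:=1-e^{-8\beta}<1$, and a correlation $f$ satisfies $f''\ge-2\kappa f'$ in each coupling $t$. Thus $f$ is convex in $1-e^{-2\kappa t}$.

Jensen's inequality, applied edge by edge as in [P], bounds $F$ at any inverse temperature $b\le\beta$ from below by the clean correlation at
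$$-\frac1{2\kappa}\log\big(1-p+pe^{-2\kappa b}\big).$$
This expression is strictly decreasing in $\kappa$, and it is at least $\beta_{\rm BKT}$ when $\kappa=1$ and $b=\beta$. For our $\kappa<1$, it therefore exceeds $\beta_{\rm BKT}$ at some $b<\beta$. Hence $\beta_c(p)<\beta$.
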